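# A short proof that pollution of density $Cp^d$ stops $d$-neighbour bootstrap percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Yang and Zhuang proved that polluted bootstrap percolation with threshold $d$ on $\mathbb Z^d$ has no infinite open cluster when $p$ is small and $q\ge Cp^d$, and that its final density tends to $0$ with $p$. We give a short, self-contained proof that uses one length scale and one Peierls sum. It also gives exponential decay of the cluster radius and final density $p+O(p^d)$.

## 1. Introduction

Fix $d\ge2$, and let $|\cdot|$ be the $\ell^\infty$ norm, which is used for all distances. Each vertex of $\mathbb Z^d$ is independently a *seed* with probability $p$, *closed* with probability $q$, and *empty* otherwise. These three words always refer to the initial state.

Seeds are open at time $0$, and open vertices stay open. An empty vertex opens at the next step once at least $d$ of its $2d$ nearest neighbours are open. Under the *standard rule*, closed vertices never open. Under the *soft rule*, they open once at least $d+1$ neighbours are open. Below, open paths and clusters are those of the final configuration.

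**Theorem 1.** *There are $C,C',p_0>0$, depending only on $d$, such that the following hold under either rule whenever $0<p\le p_0$ and $Cp^d\le q\le 1-p$.*

*(a) For every $r>0$,*
$$\mathbb P\big(\text{an open path joins }0\text{ to some }x\text{ with }|x|\ge r\big)\le 3^{d+3}e^{-pr/d}.$$
*In particular, there is almost surely no infinite open cluster.*

*(b) $p\le \mathbb P(0\text{ is eventually open})\le p+C'p^d$. In particular, this probability tends to $0$ as $p\to0$, uniformly in $q\ge Cp^d$.*

The two "in particular" statements, for the standard rule, are Theorem 1.4 of Ding, Yang and Zhuang [DYZ]. We take this as the main theorem of that paper: it solves an open problem, and its proof occupies about half of the text. In Section 7 we also deduce its consequence for the random field Ising model, [DYZ, Theorem 1.3(i)]. The ground-state theorems of [DYZ] and the converse bound in their Theorem 1.3(ii) are independent of it and are not treated here.

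### Previous work

Gravner and McDonald [GM] proved the case $d=2$. For $d=3$, Gravner, Holroyd and Sivakoff [GHS] needed $q\ge Cp^2$, and reached $q\ge Cp^3$ only for a more restrictive growth rule or for larger obstacles. These two papers also show that the exponent $d$ cannot be improved for $d=2,3$.

The proof in [DYZ] for all $d$ is an induction over infinitely many scales. At each scale, the evolved configuration is stochastically dominated by a field of random cubes of all smaller scales. A blocking contour is then glued together from $2^d$ oriented random surfaces, whose existence needs a further multiscale duality estimate.

Remark 1.5 of [DYZ] reports another proof in preparation, by Gravner, Hartarsky, Holroyd, Sivakoff and Szabó, using a result of Balister, Bollobás, Morris and Smith. I have not seen that manuscript. The latter authors' theorem on subcritical automata [BBMS] is itself proved by multiscale analysis. Its simpler proof by Hartarsky and Szabó [HS] rests on the Toom contour theorem of Swart, Szabó and Toninelli [SST].

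### What is new

The proof below has no induction on scales, no blocking surface and no stochastic domination, and it quotes no result from percolation theory. We cut $\mathbb Z^d$ into blocks of side of order $1/p$, most of which are good, and argue in three steps.

1. Growth can occur in a good block only after a nearby higher block and a nearby lower block have been reached (Lemma 3). This follows by counting the neighbours of one vertex.
2. Hence any two blocks in the same reached component are joined by a walk that goes uphill, apart from at most two steps per bad block visited (Lemma 4). This follows by deleting the block reached last.
3. A closed walk cannot gain height. So going there and back gives a walk with a positive density of bad blocks, which is exponentially unlikely.

The quantitative bounds in (a) and (b) are by-products that are not stated in [DYZ].

The use of orthants with a closed corner at scale $1/p$ comes from [GM, GHS] and also appears in [DYZ]. Steps 2 and 3 are an elementary form of Toom's Peierls argument [T], in the two-charge case called Toom cycles in [SST]. Toom's method was applied to bootstrap percolation in [HS]. Section 6 combines the folklore perimeter argument with an idea of Aizenman and Lebowitz [AL].

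### The only property of the dynamics that we use

Let $t(x)\in\{0,1,\dots,\infty\}$ be the time at which $x$ opens. Call $x$ *grown* if $0<t(x)<\infty$, and call $y$ *earlier* than $x$ if $t(y)<t(x)$. Under either rule:

> **(R)** A grown vertex has at least $d$ earlier neighbours, and at least $d+1$ if it is closed.

## 2. Good blocks

Set
$$\Delta=(2d+1)^d,\qquad a=4(d^2+1),\qquad b=(2d+7)^d,\qquad \beta=(4\Delta)^{-ab}.$$
Choose $\delta\in(0,1]$ small, and then $C$ large, so that
$$\big(1+2(d+1)\Delta\delta\big)^d-1\le\beta/8,\qquad \exp\big(-\tfrac12C(\delta/2)^d\big)\le\beta/4. \tag{1}$$
Let $p_0=\delta/d$ and $L=\lfloor\delta/p\rfloor$. For $p\le p_0$ we have $L\ge d$ and $\delta/2\le pL\le\delta$.

For $u\in\mathbb Z^d$, the *block* $u$ is the set $B_u=Lu+\{0,\dots,L-1\}^d$. We write $[x]=u$ if $x\in B_u$, and $\mathbf 1=(1,\dots,1)$.

Let $k(y,z)$ be the number of coordinates in which $y$ and $z$ differ. Call a vertex $z$ *clean* if

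> for every $y$ with $0<|y-z|\le(d+1)L$, fewer than $k(y,z)$ seeds lie within distance $d$ of $y$.

Taking $y$ to be a neighbour of $z$ shows that neither a clean vertex nor any of its neighbours is a seed.

An *anchor* is a vertex that is both clean and closed. The block $u$ is *good* if each of $B_{u-\mathbf 1}$ and $B_{u+\mathbf 1}$ contains an anchor, and *bad* otherwise.

**Lemma 2.** *Any $n$ given distinct blocks are all bad with probability at most $\beta^{n/b}$.*

*Proof.* Fix $z$. There are $\binom dk(2(d+1)L)^k$ vertices $y$ with $|y-z|\le(d+1)L$ and $k(y,z)=k$. Each has at least $k$ seeds within distance $d$ with probability at most $(\Delta p)^k$. By (1),
$$\mathbb P(z\text{ is not clean})\le\sum_{k=1}^d\binom dk\big(2(d+1)\Delta pL\big)^k\le\beta/8 .$$
By Markov's inequality, at least half the vertices of a given block are clean with probability at least $1-\beta/4$.

The set of seeds determines which vertices are clean. Given this set, the non-seeds are closed independently with probability $q/(1-p)\ge q$. So a block contains no anchor with probability at most $\beta/4+e^{-qL^d/2}\le\beta/2$, again by (1). Hence a block is bad with probability at most $\beta$.

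Since $L\ge d$, whether $u$ is bad depends only on the initial states in the blocks $v$ with $|v-u|\le d+3$. Blocks whose indices are congruent modulo $2d+7$ are therefore bad independently. Among any $n$ blocks, at least $n/b$ lie in one congruence class. $\square$

## 3. Growth in a good block has two parents

The *height* of a block $u$ is $h(u)=u_1+\dots+u_d$. Two blocks $u,v$ are *adjacent* if $0<|u-v|\le d$. Walks and connectivity for blocks always refer to this relation. Define
$$T(u)=\begin{cases}0&\text{if $u$ is bad},\\ \min\{t(x):x\in B_u\text{ is grown}\}&\text{if $u$ is good},\end{cases}$$
with $\min\emptyset=\infty$. Call $u$ *active* if $T(u)<\infty$. Note that $T(u)=0$ exactly when $u$ is bad, and that $T([x])\le t(x)$ for every grown $x$.

**Lemma 3.** *Every good active block $u$ is adjacent to blocks $u^+$ and $u^-$ with*
$$T(u^\pm)<T(u),\qquad h(u^\pm)=h(u)\pm1 .$$

*Proof.* Take an anchor $z\in B_{u-\mathbf 1}$, and consider the orthant and truncated orthant
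$$O=\{y:y_i\ge z_i\text{ for all }i\},\qquad Q=\{y\in O:h([y])\le h(u)\}.$$
Then $B_u\subseteq Q$. For every $y\in O$,
$$[y]-u+\mathbf 1\ \text{ has nonnegative coordinates with sum }\ d+h([y])-h(u). \tag{2}$$
If $y\in Q$, these coordinates are at most $d$, so $|y-z|<(d+1)L$.

Let $y$ be a grown vertex of $Q$ with $t(y)$ minimal, so that $t(y)\le T(u)$. Put $k=k(y,z)$. Exactly $d-k$ neighbours of $y$ lie outside $O$. We apply (R).

- If $k\ge1$, then $y$ has at least $k$ earlier neighbours in $O$. Fewer than $k$ of them are seeds, because $z$ is clean.
- If $k=0$, then $y=z$ is closed, so it has an earlier neighbour in $O$. This neighbour is not a seed, because $z$ is clean.

In both cases $y$ has an earlier neighbour $y'\in O$ that is grown. Set $u^+=[y']$. Then $T(u^+)\le t(y')<T(u)$.

By the choice of $y$, we have $y'\notin Q$. The blocks of neighbouring vertices differ in height by at most $1$, so $h(u^+)=h(u)+1$. By (2), every coordinate of $u^+-u$ lies in $[-1,d]$, so $u^+$ is adjacent to $u$.

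The reflection $x\mapsto(L-1)\mathbf 1-x$ maps each $B_v$ to $B_{-v}$. The reflected argument, using an anchor in $B_{u+\mathbf 1}$, gives $u^-$. $\square$

For each good active block $u$, fix such blocks $u^+$ and $u^-$ and call them its *parents*. They are active.

## 4. Walks that go mostly uphill

A step of a walk on blocks is *uphill* if it strictly increases $h$. The *cost* of a walk is the number of its steps that are not uphill.

**Lemma 4.** *If $u$ and $v$ are joined by a walk of active blocks, then some walk from $u$ to $v$ has cost at most $2(n-1)$, where $n$ is the number of distinct bad blocks it visits.*

*Proof.* Call a set of active blocks *complete* if it contains both parents of each of its good blocks. Start with the blocks of the given walk and add parents repeatedly. Since $T$ strictly decreases from a block to its parents, we obtain a finite, connected, complete set.

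It therefore suffices to prove that if $A$ is finite, connected and complete, then for all $u,v\in A$ the required walk exists *inside $A$*. We use induction on the size of $A$.

Choose $w\in A$ with $T(w)$ maximal. If $T(w)=0$, then all blocks of $A$ are bad, and a self-avoiding walk in $A$ from $u$ to $v$ has only $n-1$ steps. This includes the case in which $A$ is a single block.

Otherwise $w$ is good. By maximality, $w$ is not a parent of any block of $A$. Since blocks are adjacent to their parents, every component of $A\setminus\{w\}$ is complete, and the induction hypothesis applies to it.

*Case 1: $u$ and $v$ lie in the same component of $A\setminus\{w\}$.* Apply the induction hypothesis to that component.

*Case 2: $u$ and $v$ lie in different components $A_1$ and $A_2$.* As $A$ is connected, there are $w_1\in A_1$ and $w_2\in A_2$ adjacent to $w$. By induction, take walks from $u$ to $w_1$ in $A_1$ and from $w_2$ to $v$ in $A_2$, visiting $n_1$ and $n_2$ distinct bad blocks. Join them by the steps $w_1\to w\to w_2$. Since $A_1$ and $A_2$ are disjoint, the resulting walk has $n=n_1+n_2$. Its cost is at most
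$$2(n_1-1)+2+2(n_2-1)=2(n-1).$$

*Case 3: $u=w$ or $v=w$, or both.* If $u=w$, begin with the step $w\to w^+$. If $v=w$, end with the step $w^-\to w$. These steps are uphill and cost nothing. The rest of the walk must join two blocks of $A\setminus\{w\}$, and is supplied by Case 1 or Case 2. $\square$

## 5. Proof of Theorem 1(a)

**The Peierls sum.** Suppose that $u\ne v$ are joined by a walk of active blocks. Apply Lemma 4 from $u$ to $v$ and from $v$ to $u$, and concatenate. This gives a closed walk from $u$ with $m\ge2|u-v|/d$ steps. If it visits $n$ distinct bad blocks, its cost $s$ is at most $4n$.

Each uphill step raises $h$ by at least $1$, and each other step lowers it by at most $d^2$. Since the walk is closed, $m-s\le d^2s$. Hence
$$m\le4(d^2+1)\,n=an .$$

There are at most $\Delta^m$ closed walks of $m$ steps from $u$. For each, there are at most $2^m$ subsets of the visited blocks. By Lemma 2, the probability that one of these walks visits at least $m/a$ distinct bad blocks is at most
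$$(2\Delta)^m\beta^{m/(ab)}=2^{-m}.$$
Summing over $m\ge2\rho/d$ gives, for each block $u$ and each $\rho>0$,
$$\mathbb P\big(\text{a walk of active blocks joins $u$ to some $v$ with }|u-v|\ge\rho\big)\le2\cdot4^{-\rho/d}. \tag{3}$$

**Back to vertices.** Every self-avoiding open path with $d$ vertices meets an active block. To see this, let $y$ be its first vertex. If $[y]$ is bad, then it is active. If $[y]$ is good, there is an anchor $z$ with $0<|y-z|<2L$, so fewer than $d$ seeds lie within distance $d$ of $y$. Some vertex of the path is then grown, and its block is active.

Now let $r>3L$, and take a self-avoiding open path from $0$ to some $x$ with $|x|\ge r$. List in order those of its vertices that lie in active blocks. Since $d\le L$, the first is within distance $L$ of $0$, the last is within distance $L$ of $x$, and consecutive ones are within distance $L$ of each other.

Their blocks therefore give a walk of active blocks from some $u$ with $|u|\le1$ to some $v$ with $|u-v|\ge r/L-3$. By (3) and $1/L\ge p$, this has probability at most
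$$3^d\cdot2\cdot4^{-(r/L-3)/d}\le3^{d+3}e^{-pr/d}.$$
For $r\le3L$ the left side exceeds $1$, so the bound holds trivially. Letting $r\to\infty$ and using translation invariance shows that almost surely all open clusters are finite. $\square$

## 6. Proof of Theorem 1(b)

We must show that $\mathbb P(0\text{ is grown})=O(p^d)$, where implied constants depend only on $d$. By (a), the open cluster $K$ of the origin reaches distance $p^{-2}$ with probability $O(p^d)$. So suppose that $0$ is grown and $K\subseteq\{x:|x|<p^{-2}\}$.

Build $K$ one vertex at a time, in order of nondecreasing $t$. Let $S$ be a connected component at any stage, and suppose it contains $j$ seeds. The earlier neighbours of a vertex of $S$ also lie in $S$. So by (R), $S$ spans at least $d(\#S-j)$ edges.

Let $\ell_i$ be the number of lines in coordinate direction $i$ that meet $S$. Then $S$ spans at most $\#S-\ell_i$ edges in direction $i$. Comparing the two counts gives $\ell_1+\dots+\ell_d\le dj$. A vertex is determined by its lines in directions $1$ and $2$, so
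$$\#S\le\ell_1\ell_2\le(dj)^2. \tag{4}$$

Put $N=9d^4$. There are two cases.

- **$\#K<N$.** By (R), the first grown vertex of $K$ has at least $d$ neighbours that are seeds. So at least $d$ seeds lie within distance $N$ of $0$. This has probability $O(p^d)$.
- **$\#K\ge N$.** Adding a vertex merges at most $2d$ components, so the first component to reach size at least $N$ has size at most $2dN$. By (4), it contains at least $3d$ seeds. So some $x$ with $|x|<p^{-2}$ has at least $3d$ seeds within distance $2dN$. This has probability $O(p^{-2d}\,p^{3d})=O(p^d)$.

This completes the proof of Theorem 1. $\square$

## 7. The random field Ising model

Let $(g_x)_{x\in\mathbb Z^d}$ be independent standard Gaussian variables, and let $\epsilon>0$. The state $\sigma$ of the zero-temperature Glauber evolution at field $M$ is obtained as follows. Start with all spins equal to $-1$, and repeatedly flip to $+1$ every spin $\sigma_x$ for which
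$$\sum_{y\sim x}\sigma_y+M+\epsilon g_x\ge0 .$$
Raising the field gradually from $-\infty$ to $M$ gives the same state, because a flip allowed at a lower field is also allowed at $M$.

**Corollary 5** ([DYZ, Theorem 1.3(i)]). *For $d\ge2$ and fixed $M<\frac{2\sqrt d}{1+\sqrt d}$, we have $\mathbb P(\sigma_0=-1)\to1$ as $\epsilon\to0$.*

*Proof.* Declare $x$ a seed if $M+\epsilon g_x\ge2$, closed if $M+\epsilon g_x<0$, and empty otherwise. A spin with $j$ plus neighbours flips only if $2(j-d)+M+\epsilon g_x\ge0$. This forces $j\ge d$ at an empty vertex and $j\ge d+1$ at a closed one. So every plus spin is eventually open under the soft rule.

Since $M<2$, the seed probability $p$ tends to $0$. If $M\le0$, the probability $q$ of being closed is at least $1/2$. If $M>0$, then
$$p=\exp\Big(-\frac{(2-M)^2+o(1)}{2\epsilon^2}\Big),\qquad q=\exp\Big(-\frac{M^2+o(1)}{2\epsilon^2}\Big),$$
and the assumption on $M$ gives $M^2<d(2-M)^2$. In both cases $q/p^d\to\infty$, so Theorem 1(b) applies. $\square$
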